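\documentclass{amsart}
\usepackage{mathptmx, amssymb, colonequals, stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\depth{\operatorname{depth}}
\def\ffrac{\operatorname{frac}}
\def\frakm{\mathfrak{m}}
\def\FFp{\mathbb{F}_{\!p}}
\def\ZZ{\mathbb{Z}}
\def\ge{\geqslant}
\def\le{\leqslant}

\begin{document}
\title{Two Artin-Schreier equations whose normalization is not Cohen-Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maithani, Singh, and Sridhar used modular invariant theory to show that, for every prime $p$, the integral closure of a polynomial ring over $\FFp$ in an elementary abelian extension of order $p^2$ can fail to be Cohen-Macaulay. We give a short proof without invariant theory. The polynomial ring is $k[x,y,z]$, for any field $k$ of characteristic~$p$, and the extension is given by two explicit equations. If the integral closure were Cohen-Macaulay, then $x$ would be a $p$-th power modulo $z$; a power series expansion shows that it is not.
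\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Roberts \cite{Roberts} showed that normalizing a regular local ring in a finite abelian extension of its fraction field produces a Cohen-Macaulay ring, as long as the degree is invertible in the residue field. The condition on the degree is needed in mixed characteristic by an example of Koh \cite[Example~2.4]{Koh}; see \cite{KS} for positive results in that setting. Maithani, Singh, and Sridhar \cite[Theorem~2.2]{MSS} showed that it is needed in equal characteristic as well:

\begin{theorem}[Maithani-Singh-Sridhar]
\label{theorem:mss}
Given a prime $p$, one can find a polynomial ring $R$ over $\FFp$, and a Galois extension $L$ of $\ffrac(R)$ with group $(\ZZ/p\ZZ)^2$, for which the integral closure of $R$ in $L$ fails to be Cohen-Macaulay.
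\end{theorem}

Their proof has a group of order $p^3$ act on a polynomial ring in six variables. They compute its invariant ring $R$, and apply Kemper's bireflection theorem \cite[Corollary~3.7]{Kemper}, which rests on group cohomology, to the invariants of a subgroup of order $p$. For this particular subgroup, Kemper's theorem can be replaced by an elementary determinantal relation among vector invariants, as in Campbell, Geramita, Hughes, Shank, and Wehlau~\cite{CGHSW}; the tower of invariant rings is still required. Similar towers of complete local rings appear earlier in work of Lorenzini and Schr\"oer \cite{LS}, and these yield examples over a power series ring in three variables. There the failure of the Cohen-Macaulay property comes from the depth theorems of Ellingsrud and Skjelbred \cite{ES} and Fogarty \cite{Fogarty}.

This note proves Theorem~\ref{theorem:mss} directly from two equations for $L$. No auxiliary group action or invariant ring is involved, and the integral closure is never determined: the argument comes down to one identity and one coefficient of a power series. It uses three variables, the least possible number, since Noetherian normal domains of dimension at most two are Cohen-Macaulay. The device of using separable equations that become purely inseparable along a divisor, and then dividing by the equation of the divisor in the normalization, is not new; it goes back at least to Mumford's counterexample to Kodaira vanishing on normal surfaces \cite{Mumford}.

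%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Artin-Schreier extensions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use two textbook facts. The first is Artin-Schreier theory \cite[Chapter~VI, \S8]{Lang}: let $c_1,\dots,c_n$ be elements of a field $K$ of characteristic $p$, such that no nontrivial $\FFp$-linear combination of them equals $f^p-f$ with $f\in K$. Then adjoining a root of each $X^p-X-c_i$ gives a Galois extension of $K$ with group $(\ZZ/p\ZZ)^n$. The second is that a Cohen-Macaulay domain that is module-finite over a regular subring is flat over that subring \cite[Theorem~23.1]{Matsumura}, so that regular sequences in the subring remain regular.

Theorem~\ref{theorem:mss} is the case $k=\FFp$ of the following:

\begin{theorem}
\label{theorem:main}
Let $k$ be a field of characteristic $p>0$. Set $R\colonequals k[x,y,z]$ and $K\colonequals\ffrac(R)$, and let $L\colonequals K(u,v)$, where
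\begin{equation}
\label{equation:uv}
u^p-z^{2p-2}u\ =\ x^{4p+1}\qquad\text{ and }\qquad v^p-z^{2p-2}v\ =\ xy^p.
\end{equation}
Then $L/K$ is Galois with group $(\ZZ/p\ZZ)^2$, and the integral closure $S$ of $R$ in $L$ is not Cohen-Macaulay.
\end{theorem}

\begin{proof}
Set $a\colonequals x^2/z$, $b\colonequals y/z^2$, and $F\colonequals k(a,b)$, so that $K$ is the rational function field $F(x)$. Dividing~\eqref{equation:uv} by $z^{2p}$ shows that $u/z^2$ and $v/z^2$ are roots, respectively, of
\begin{equation}
\label{equation:as}
X^p-X-a^{2p}x\qquad\text{ and }\qquad X^p-X-b^px.
\end{equation}
A nontrivial $\FFp$-linear combination of $a^{2p}x$ and $b^px$ has a simple pole at $x=\infty$, whereas every pole of $f^p-f$, for $f\in F(x)$, has order divisible by $p$. Hence $L/K$ is Galois with group $(\ZZ/p\ZZ)^2$. In particular it is separable, so $S$ is module-finite over $R$.

We claim that \emph{$x$ is not a $p$-th power in $S/zS$.} For $c\in xF\llbracket x\rrbracket$, the polynomial $X^p-X-c$ splits over $F\llbracket x\rrbracket$, with roots
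\[
i-(c+c^p+c^{p^2}+\cdots)\qquad\text{ for } i\in\FFp.
\]
Applying this to~\eqref{equation:as}, we may take $K\subseteq L\subseteq F(\!(x)\!)$. The normal ring $F\llbracket x\rrbracket$ contains $z=x^2/a$ and $y=bz^2$, so it contains $R$, and therefore $S$. In $F\llbracket x\rrbracket$, neither a $p$-th power nor a multiple of $z$ has a linear term, which proves the claim.

On the other hand, $u$ and $v$ lie in $S$, and~\eqref{equation:uv} gives
\[
\left(\frac{yu-x^4v}{z}\right)^{p}\ =\ z^{p-2}\big(y^pu-x^{4p}v\big)\ \in\ S.
\]
As $S$ is integrally closed in $L$, it follows that $yu=x^4v$ in $S/zS$. Suppose $S$ is Cohen-Macaulay. Then $x^4,y$ is a regular sequence on $S/zS$, so $u=x^4s$ for some $s\in S/zS$. Taking $p$-th powers in $S/zS$, we obtain
\[
x^{4p}s^p\ =\ u^p\ =\ x^{4p+1}.
\]
Cancelling the nonzerodivisor $x^{4p}$ gives $s^p=x$, contradicting the claim.
\end{proof}

\begin{remark}
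The equations are chosen so that, modulo $z$, both $u/x^4$ and $v/y$ are $p$-th roots of~$x$. These glue to a function on the complement of $V(x,y)$ in $\operatorname{Spec}(S/zS)$, and the claim shows that this function does not extend. The gluing uses the inequality $2p-2\ge p$. The exponent~$4$ allows $z^2$ to divide $x^4$ in $F\llbracket x\rrbracket$ while $z$ has no linear term.
\end{remark}

\begin{remark}
\label{remark:local}
The ideal $\frakm\colonequals(x,y,z)R$ lies in $xF\llbracket x\rrbracket$, so $R_\frakm\subseteq F\llbracket x\rrbracket$. The proof therefore applies unchanged to the regular local ring $R_\frakm$, which is the setting of Roberts's theorem. As in \cite{MSS}, the example is homogeneous: assign to $x$, $y$, $z$ the degrees $2p$, $8p$, $4p+1$, and to $u$ and $v$ the degree $8p+2$.
\end{remark}

\begin{remark}
The same argument gives arbitrarily large Cohen-Macaulay defect. For $n\ge2$, let $R$ be the localization of $k[x,y_2,\dots,y_n,z]$ at the ideal generated by the variables, and set $y_1\colonequals x^4$. Let $S$ be the integral closure of $R$ in the field obtained by adjoining $u_1,\dots,u_n$ to $\ffrac(R)$, where
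\[
u_i^p-z^{2p-2}u_i\ =\ xy_i^p.
\]
Taking $F\colonequals k(x^2/z,\,y_2/z^2,\dots,y_n/z^2)$ in the proof of Theorem~\ref{theorem:main}, one sees that the Galois group is $(\ZZ/p\ZZ)^n$, that $x$ is not a $p$-th power in $S/zS$, and that $y_ju_i=y_iu_j$ in $S/zS$ for all~$i,j$. The last of these says that $(u_1,\dots,u_n)$ is a Koszul $1$-cocycle.

Suppose $\depth_RS\ge3$, so that $\depth_RS/zS\ge2$. Since $y_1,\dots,y_n$ is a system of parameters for $R/zR$, the Koszul cohomology $H^1(y_1,\dots,y_n;\,S/zS)$ vanishes. Thus there exists $s\in S/zS$ with $u_i=y_is$ for all $i$. Then each $y_i^p$ annihilates $s^p-x$, and so $s^p=x$ because $S/zS$ has positive depth. This is a contradiction.

As $S$ is normal, we conclude that $\depth_RS=2$, and that $\dim S-\depth_RS=n-1$. This matches the Galois group and the defect obtained in \cite[Remark~2.4]{MSS} by way of \cite{ES}, with $n+1$ variables in place of $2n+2$.
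\end{remark}

The argument needs at least two equations, so it does not address \cite[Question~2.5]{MSS}, which concerns extensions with Galois group $\ZZ/p\ZZ$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
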